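\documentclass[10pt]{article}
\usepackage{amsmath, amsfonts, amsthm, amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\GY}{\mathcal{GY}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Rico}{\overset{\circ}{Ric}}

\begin{document}

\title{A Linear Proof of the Conformally Invariant Classification
Theorem in Four Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chen and Zhu \cite{CZ} classified the compact 4-manifolds on which the
largest eigenvalue of the Weyl operator is small in $L^2$ compared with
the Yamabe constant. We reprove their theorem, replacing their generalized
Yamabe problem by one linear equation with smooth coefficients. In the
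equality case, a first variation replaces the Ricci flow and the structure
theory of Micallef-Wang. As in \cite{CZ}, the diffeomorphism type comes
from the Chen-Tang-Zhu classification of 4-manifolds with positive
isotropic curvature, which we quote and do not simplify.
\end{abstract}

\section{Introduction}

The sign of a curvature integral can determine the topology of a manifold.
A closed surface of positive total curvature is $S^2$ or $RP^2$. In higher
dimensions the total curvature is replaced by the Yamabe constant of a
conformal class $\C_g$,
$$
\Y(M^n,\C_g)=\inf_{g'\in\C_g}
\frac{\int_M R_{g'}\,dv_{g'}}{(\int_M dv_{g'})^{\frac{n-2}{n}}}.
$$
The closed 3-manifolds on which it can be positive are known from the work
of Schoen-Yau \cite{SY} and Perelman \cite{P}. In dimension four the Weyl
curvature must also be controlled. Chang-Gursky-Yang \cite{CGY} showed that
if $\Y(M^4,\C_g)>0$ and $\int_M(|W_+|^2+|W_-|^2)\,dv<4\pi^2\chi(M^4)$, then
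$M^4$ is diffeomorphic to $S^4$ or $RP^4$. Chen and Zhu \cite{CZ} extended
this to a classification that allows $\chi(M^4)\leq0$.

We fix notation before stating their results. Throughout, $M$ is a smooth
compact connected 4-manifold without boundary, not necessarily orientable.
The curvature operator is normalized to be the identity on the unit sphere.
In a local orientation it acts on $\Lambda^2=\Lambda^2_+\oplus\Lambda^2_-$ as
$$
Rm=\begin{pmatrix}A&B\\ {}^tB&C\end{pmatrix},\qquad
A=\frac{R}{12}+W_+,\quad C=\frac{R}{12}+W_-.
$$
We write $|W_\pm|^2$ for the sum of the squared eigenvalues, and set
$$
w_g=6\max\{\lambda_{\max}(W_+),\lambda_{\max}(W_-)\},\qquad
\sigma_g=R_g-w_g.
$$
These Lipschitz functions do not depend on the local orientation, and
$w_g\geq0$. Call $M$ \emph{standard} if it is diffeomorphic to
$$
S^4\,\#\,mRP^4\,\#\,(R\times S^3)/\Gamma_1\,\#\cdots\#\,
(R\times S^3)/\Gamma_k,
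$$
where $m\in\{0,1\}$, $k\geq0$, and the $\Gamma_i$ are discrete groups of
isometries of $R\times S^3$ acting freely and cocompactly.

The main theorem of \cite{CZ} and its equality case read as follows.

\begin{theorem}[\cite{CZ}, Theorem 1.4]\label{main}
Suppose that $\Y(M,\C_g)>0$ and
$$
\int_M[\max\{\lambda_{\max}(W_+),\lambda_{\max}(W_-)\}]^2\,dv_g
<\frac1{36}\Y(M,\C_g)^2,
$$
that is, $\|w_g\|_{L^2}<\Y(M,\C_g)$. Then $M$ is standard.
\end{theorem}

\begin{theorem}[\cite{CZ}, Theorem 1.6]\label{rigid}
Suppose that $\|w_g\|_{L^2}=\Y(M,\C_g)>0$ and that $M$ is not standard.
Then either

(a) $(M,g)$ is conformal to the Fubini-Study metric on $CP^2$, or

(b) its universal cover is conformal to a product of two surfaces of
constant curvatures $k_1,k_2$ with $k_1+k_2>0$.
\end{theorem}

Theorem \ref{main} is a case of a statement about the generalized Yamabe
invariants
$$
\GY(M,\C)=\inf_{g\in\C}\frac{\int_M\sigma_g\,dv_g}{(\int_Mdv_g)^{1/2}},
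\qquad \GY(M)=\sup_{\C}\GY(M,\C).
$$

\begin{theorem}[\cite{CZ}, Theorem 1.7]\label{gy}
If $\GY(M)>0$, then $M$ is standard.
\end{theorem}

We prove all three theorems in Section 3, using no lemma from \cite{CZ}.
The one deep input is the same as in that paper. Recall that a metric has
positive isotropic curvature (PIC) if and only if, for both $A$ and $C$,
the two smallest eigenvalues have positive sum. These sums are
$\frac R6-\lambda_{\max}(W_\pm)$, so PIC means exactly $\sigma_g>0$.

\begin{theorem}[Chen-Tang-Zhu \cite{CTZ}, Main Theorem]\label{ctz}
A compact 4-manifold carries a PIC metric if and only if it is diffeomorphic
to a connected sum of copies of $S^4$, of $RP^4$, and of quotients of
$R\times S^3$ by discrete groups of isometries acting freely and
cocompactly.
\end{theorem}

Let us compare the proofs. To reach a PIC metric, Chen and Zhu make
$\sigma$ constant in the conformal class. This is a problem with critical
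exponent. They solve it by subcritical approximation, a blow-up analysis,
and the theorems of Aubin and Schoen, the latter resting on the positive
mass theorem. Only the sign of $\sigma$ is needed, however. We choose a
smooth function $V$ slightly below $\sigma_g$ and solve
$$
-6\triangle u+Vu=1.
$$
The metric $u^2g$ is then smooth and has PIC.

For Theorem \ref{rigid}, Chen and Zhu run the Ricci flow, apply a strong
maximum principle, and invoke the classification of Micallef-Wang
\cite{MW}. We use the straight line $g-2tRic$ instead. Unless the metric is
locally K\"ahler on a dense open set, a small step along this line followed
by the same linear equation produces PIC. In the remaining case two Bochner
formulas show that the metric is locally symmetric.

\begin{remark}\upshape
The closest earlier argument is that of Gursky-LeBrun
\cite[Proposition 3 and Corollary 4]{GL}; see also \cite{G} for modified
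scalar curvatures built from $W$. They take the first eigenfunction of an
operator with a nonsmooth potential, obtain a $C^{2,\alpha}$ metric, and
approximate it by smooth ones. Applied to $w_g$, their argument already
reduces Theorems \ref{main} and \ref{gy} to Theorem \ref{ctz}, and a first
eigenfunction is combined with Theorem \ref{ctz} in this way in \cite{V}.
Our use of the Cauchy-Schwarz inequality, and Step 1 in the proof of
Theorem \ref{rigid}, are taken from \cite{GL}. That a positive
Schr\"odinger operator has a positive supersolution is classical; compare
\cite{FS}. The deformation in the Ricci direction is Bourguignon's device
for scalar-flat metrics (see \cite{KW}). The sign of the resulting
curvature term is Hamilton's observation \cite{H2}, and the last Bochner
argument follows the treatment of Einstein metrics in \cite{MW}.
\end{remark}

\begin{remark}\upshape
The simplification has two limits. First, for Theorems \ref{main} and
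\ref{gy} the gain over the route through \cite{GL} is small: the eigenvalue
problem and the nonsmooth metrics disappear, but the principle is the same.
The larger gain is in Theorem \ref{rigid}. Second, we have not removed the
Ricci flow with surgery \cite{H2,CZ1,CTZ} on which Theorem \ref{ctz} rests,
and it remains the hardest part of the whole argument. By Corollary
\ref{equiv} below, any proof of Theorem \ref{gy} is also a proof of the
hard direction of Theorem \ref{ctz}. What is simplified here is the part
that \cite{CZ} adds to that theorem.
\end{remark}

\section{Generalized Yamabe Invariant}

Write $\triangle=\operatorname{tr}\nabla^2$, and $\|\cdot\|_p$ for the $L^p$
norm. For a smooth function $u>0$, the metric $u^2g$ has scalar curvature
$u^{-3}(-6\triangle u+R_gu)$ and volume element $u^4dv_g$, while
$w_{u^2g}=u^{-2}w_g$. Hence
\begin{equation}\label{conf}
\sigma_{u^2g}=u^{-3}(-6\triangle u+\sigma_gu).
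\end{equation}
Put
$$
E_g(v)=\int_M(6|\nabla v|^2+R_gv^2)\,dv_g,\qquad
Q_g(v)=E_g(v)-\int_Mw_gv^2\,dv_g.
$$
Then $\Y(M,\C_g)$ and $\GY(M,\C_g)$ are the infima of $E_g(v)/\|v\|_4^2$
and $Q_g(v)/\|v\|_4^2$ over smooth positive $v$. Replacing $v$ by $|v|$ and
approximating, we may take both infima over all nonzero $v\in W^{1,2}(M)$.

\begin{lemma}\label{linear}
Suppose there is $c>0$ such that $Q_g(v)\geq c\|v\|_2^2$ for all
$v\in W^{1,2}(M)$. Then $\C_g$ contains a smooth PIC metric.
\end{lemma}

\begin{proof}
Choose a smooth $V$ with $\sigma_g-\frac c2\leq V\leq\sigma_g$. Then
$$
q(v):=\int_M(6|\nabla v|^2+Vv^2)\,dv_g\geq\frac c2\|v\|_2^2 .
$$
The self-adjoint elliptic operator $-6\triangle+V$ therefore has no kernel,
and
\begin{equation}\label{eq}
-6\triangle u+Vu=1
\end{equation}
has a smooth solution. Testing \eqref{eq} against $u_-=\max\{-u,0\}$ gives
$q(u_-)=-\int_Mu_-\,dv_g\leq0$, so $u\geq0$. A zero of $u$ would be a
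minimum, where the left side of \eqref{eq} is nonpositive. Thus $u>0$, and
\eqref{conf} gives
$$
u^3\sigma_{u^2g}=1+(\sigma_g-V)u>0. \qedhere
$$
\end{proof}

\begin{corollary}\label{equiv}
$\GY(M,\C_g)>0$ if and only if $\C_g$ contains a PIC metric.
\end{corollary}

\begin{proof}
If $\GY(M,\C_g)>0$, then Lemma \ref{linear} applies, because
$\|v\|_2^2\leq\mathrm{Vol}(M)^{1/2}\|v\|_4^2$. Conversely, if
$\sigma_g>0$, then $Q_g(v)$ bounds a positive multiple of
$\|v\|^2_{W^{1,2}}$ from above, and the Sobolev inequality gives
$\GY(M,\C_g)>0$.
\end{proof}

\section{Proof of Theorems}

\begin{proof}[Proof of Theorem \ref{gy}]
Some conformal class has $\GY(M,\C)>0$. By Corollary \ref{equiv}, $M$ has a
PIC metric, so it is one of the connected sums in Theorem \ref{ctz}. The
summands $RP^4$ can be removed in pairs. Indeed, $RP^4\#RP^4$ is the
quotient of $R\times S^3$ by the group generated by $(s,x)\mapsto(-s,-x)$
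and $(s,x)\mapsto(2-s,-x)$, which acts freely and cocompactly. Hence $M$ is
standard.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By the Cauchy-Schwarz inequality,
\begin{equation}\label{cs}
Q_g(v)=E_g(v)-\int_Mw_gv^2\,dv_g
\geq\big(\Y(M,\C_g)-\|w_g\|_2\big)\|v\|_4^2 .
\end{equation}
So $\GY(M,\C_g)>0$, and Theorem \ref{gy} applies.
\end{proof}

The rest of the paper concerns the equality case. Let $P=\frac R6I-W$,
acting on $\Lambda^2$, and let $P_\pm$ be its restrictions to
$\Lambda^2_\pm$. Thus $\sigma_g=6\lambda_{\min}(P)$ and
$P_+=(\operatorname{tr}A)I-A$. We need three standard local formulas.

\medskip\noindent
(i) (Hamilton \cite{H1}.) Let $g_t$ be a smooth family of metrics with
$g_0=g$ and $\dot g_0=-2Ric$. In $g_t$-orthonormal frames satisfying
$\dot e_i=Ric(e_i)$ at $t=0$, one has at $t=0$
\begin{equation}\label{ham}
\dot A=\triangle A+2(A^2+B\,{}^tB+2A^{\#}),
\end{equation}
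where $A^\#$ is the cofactor matrix of $A$. (The curvature operator in
\cite{H1} is twice ours.) This is a formula for the linearized curvature,
so $g_t$ need not be a Ricci flow.

\medskip\noindent
(ii) On 2-forms in dimension four, $dd^*+d^*d=-\triangle+2P$.

\medskip\noindent
(iii) (Derdzi\'nski \cite{D}; see \cite[16.73]{B}.) If $\delta W=0$, then
\begin{equation}\label{der}
\tfrac12\triangle|W_\pm|^2
=|\nabla W_\pm|^2+\tfrac R2|W_\pm|^2-18\det W_\pm .
\end{equation}

\begin{proof}[Proof of Theorem \ref{rigid}]
Since $M$ is not standard, Corollary \ref{equiv} and Theorem \ref{gy} show
that it has no PIC metric. So the hypothesis of Lemma \ref{linear} fails
for every metric on $M$.

\medskip
\emph{Step 1. We may assume that $R_g=w_g$ is a positive constant.}

By \eqref{cs} we have $Q_g\geq0$, so the infimum of $Q_g(v)/\|v\|_2^2$ is
zero. By Rellich's theorem it is attained at some $v\geq0$, which solves
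$-6\triangle v+\sigma_gv=0$. Elliptic regularity and the strong maximum
principle give $v\in C^{2,\alpha}$ and $v>0$. For this $v$ equality holds
in \eqref{cs}, so $w_g=\gamma v^2$ with a constant $\gamma>0$. The equation
becomes $-6\triangle v+R_gv=\gamma v^3$, and therefore $v$ is smooth.
Replacing $g$ by $v^2g$, we get $R_g=w_g=\gamma$. In particular $P\geq0$,
and $\ker P\neq0$ at every point.

\medskip
\emph{Step 2. The first variation of $\sigma$ in the Ricci direction
vanishes almost everywhere.}

For small $t>0$ let $g_t=g-2tRic$. Identify $(TM,g)$ with $(TM,g_t)$ by the
isometry $(I-2tRic)^{-1/2}$. The operator $P$ of $g_t$ then has the form
$P+t\dot P+O(t^2)$, uniformly on $M$, and $\dot P$ preserves
$\Lambda^2_\pm$.

Let $\omega\in\ker P_+$ be a unit vector at a point $x$. It is an
eigenvector of $A$ with eigenvalue $a_3=\operatorname{tr}A$. Complete it to
an orthonormal eigenbasis $\omega_1,\omega_2,\omega$ of $A$. The other two
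eigenvalues satisfy $a_1+a_2=0$, so
$A^\#_{11}+A^\#_{22}=a_3(a_1+a_2)=0$. Since $B\,{}^tB\geq0$, formula
\eqref{ham} gives
\begin{equation}\label{var}
\langle\dot P\omega,\omega\rangle=\dot A_{11}+\dot A_{22}
\geq\langle(\triangle P)\omega,\omega\rangle+2(a_1^2+a_2^2).
\end{equation}
Both terms on the right are nonnegative. For the first, extend $\omega$ by
parallel transport along the geodesics through $x$ and note that
$\langle P\omega,\omega\rangle$ has a minimum at $x$. Reversing the
orientation gives the same conclusion on $\ker P_-$.

Let $\mu_\pm(x)$ be the minimum of $\langle\dot P\omega,\omega\rangle$ over
unit vectors in $\ker P_\pm$, with value $+\infty$ if this kernel is zero.
Then $\mu=\min\{\mu_+,\mu_-\}$ is finite and nonnegative. We have
$|\sigma_{g_t}|\leq Kt$ on $M$ for some constant $K$. By first-order
perturbation theory for symmetric matrices, $\sigma_{g_t}/t\to6\mu$
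pointwise as $t\downarrow0$. Dominated convergence yields
\begin{equation}\label{mean}
\int_M\sigma_{g_t}\,dv_{g_t}=6t\int_M\mu\,dv_g+o(t).
\end{equation}

Write any $v\in W^{1,2}(M)$ as $b+f$, where $b$ is constant and
$\int_Mf\,dv_{g_t}=0$. The Poincar\'e inequality gives $\kappa>0$,
independent of small $t$, with $6\|\nabla f\|_2^2\geq3\kappa\|f\|_2^2$.
Here and below the norms and integrals are those of $g_t$. When
$Kt\leq\kappa$,
\begin{align*}
Q_{g_t}(v)&=6\|\nabla f\|_2^2+\int_M\sigma_{g_t}f^2
+2b\int_M\sigma_{g_t}f+b^2\int_M\sigma_{g_t}\\
&\geq\kappa\|f\|_2^2
+b^2\Big(\int_M\sigma_{g_t}-\kappa^{-1}\|\sigma_{g_t}\|_2^2\Big).
\end{align*}
Now $\|\sigma_{g_t}\|_2^2=O(t^2)$. If $\int_M\mu>0$, then by \eqref{mean}
the last bracket is positive for small $t$, and $g_t$ satisfies the
hypothesis of Lemma \ref{linear}. This is impossible, so $\mu=0$ almost
everywhere.

\medskip
\emph{Step 3. The metric is locally K\"ahler on a dense open set.}

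Let $U$ be any nonempty open set. Shrink it so that it is oriented and
$P_+$, $P_-$ have constant rank on it. Each of $\mu_\pm$ is then continuous
or identically $+\infty$ on $U$, and so $\mu\equiv0$ on $U$. Either
$\mu_-\equiv0$ on $U$, or $\mu_+$ vanishes on the nonempty open set
$\{\mu_->0\}$. After shrinking $U$ again, and possibly reversing its
orientation, we may assume $\mu_+\equiv0$.

By \eqref{var}, $A$ has eigenvalues $0,0,\frac R4$ throughout $U$. So
locally $P_+=\frac R4(I-\omega\otimes\omega)$ for a smooth unit self-dual
form $\omega$. As $R$ is constant, \eqref{var} also gives
$$
0=\langle(\triangle P)\omega,\omega\rangle
=-\tfrac R2\langle\triangle\omega,\omega\rangle
=\tfrac R2|\nabla\omega|^2 .
$$
Thus $\omega$ is parallel, and $\sqrt2\,\omega$ is a local K\"ahler form.

\medskip
\emph{Step 4. The metric is locally symmetric.}

Where $g$ is K\"ahler, the trace-free Ricci form
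$\rho_0=\Rico(J\cdot,\cdot)$ is anti-self-dual. It is closed because $R$ is
constant, so it is also coclosed. By (ii) and $P\geq0$, we get
$\frac12\triangle|\rho_0|^2\geq|\nabla\rho_0|^2$. Since $J$ is parallel,
this says
$$
\tfrac12\triangle|\Rico|^2\geq|\nabla\Rico|^2 .
$$
By Step 3 and continuity, the inequality holds on all of $M$. Integrating
it gives $\nabla Ric=0$, and hence $\delta W=0$.

Let $\lambda_1\geq\lambda_2\geq\lambda_3$ be the eigenvalues of $W_+$ or of
$W_-$. Their sum is zero and $0\leq\lambda_1\leq\frac R6$, so
$$
\tfrac R2|W_\pm|^2-18\det W_\pm
\geq3\lambda_1|W_\pm|^2-18\det W_\pm
=6\lambda_1(\lambda_2-\lambda_3)^2\geq0 .
$$
Adding the two formulas \eqref{der} gives
$\frac12\triangle|W|^2\geq|\nabla W|^2$, which does not refer to an
orientation. Integrating, we get $\nabla W=0$. Thus $\nabla Rm=0$.

\medskip
The universal cover of $(M,g)$ is now a symmetric space with $R>0$ and
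$W\neq0$. In Cartan's list, the simply connected four-dimensional symmetric
spaces that are not conformally flat are $CP^2$, the complex hyperbolic
plane, and products of two surfaces of constant curvature. The complex
hyperbolic plane has $R<0$. For a product, $k_1+k_2=\frac R2>0$, which is
case (b). Finally, a self-map of $CP^2$ acting on $H^2$ as multiplication
by $d$ has Lefschetz number $1+d+d^2\neq0$. So $CP^2$ covers no manifold
but itself, which gives case (a).
\end{proof}

\end{document}
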